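# A short proof that graphs of monotone maps are regular cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu, Gabrielov and Vorobjov proved that the graph of a monotone map, definable in an o-minimal structure over the reals, is a topologically regular cell. We give a short proof of a more general statement. After cutting along one coordinate, we apply a single criterion for recognizing a ball twice: first to finitely many links, then to the closure itself.

## 1. Introduction

Fix an o-minimal expansion of the real field. A definable set $F\subset\mathbb R^N$ is a *regular $n$-cell* if the pair $(\overline F,F)$ is definably homeomorphic to $([-1,1]^n,(-1,1)^n)$.

**Theorem A** (Basu–Gabrielov–Vorobjov [2, Theorem 13]). *The graph of a monotone map $f:X\to\mathbb R^k$ on a semi-monotone set $X\subset\mathbb R^n$ is a regular $n$-cell.*

The definitions are recalled in Section 3.

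**Previous proofs.** Semi-monotone sets themselves were shown to be regular cells in [1], with separate arguments for $n\le5$ and $n>5$. The proof in [2] simplifies that argument and is the only proof of Theorem A that I know. It has three parts.

1. It develops a structure theory of monotone maps, including an associated matroid and a coordinate exchange theorem.
2. It identifies certain links by comparing them with cell complexes in a generic tangent space.
3. It passes from these links to small boxes, from boxes to their subdivisions, and from a finite cover by boxes to the whole graph.

**What is new.** A *flat* in $\mathbb R^N$ is a set obtained by fixing the values of some coordinates, possibly none. Call a nonempty bounded definable set $F$ *sliceable* if, for every flat $S$ that meets it,

- $F\cap S$ is a connected topological manifold without boundary, and
- each coordinate function $F\cap S\to\mathbb R$ is constant or open.

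**Theorem B.** *Every sliceable set of dimension $n$ is a regular $n$-cell.*

Graphs of monotone maps are sliceable directly from their definition (Lemma 1), so Theorem B implies Theorem A. It is strictly more general, and it shows that the matroid condition in the definition of a monotone map is not needed for regularity.

The proof dispenses with all three parts listed above and assumes no result of [1] or [2]. The idea is as follows. By induction and Hardt triviality, $\overline F$ is a manifold with boundary outside a finite set. The links of the remaining points are therefore manifolds too. We may cut $F$ so that these points lie at the extreme values of one coordinate. Each of their links then collapses to a small slice, which is a ball by induction.

**Credit for ideas.** The gluing argument in Step 1 of Section 5 comes from [1, 2] and is reproved here. Showing first that the closure of a cell is a manifold is a familiar strategy. It is combined with the Poincaré conjecture in [4, 7]; we use collapsibility instead, which gives definable homeomorphisms in every dimension. Comparing a link with a nearby level set is modelled on Milnor [9].

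## 2. Standard tools

We use cell decomposition and the monotonicity theorem [5, Chapter 3], and three general theorems on definable sets.

**Triangulation** [3, Theorem 4.5]. Let $P$ be compact and definable, and let $g:P\to\mathbb R$ be continuous and definable. Then $P$ has a definable triangulation in which $g$ is affine on each simplex. It can be chosen compatible with finitely many given definable subsets.

**Hardt triviality** [5, Chapter 9, §1]. Let $F\subset P$ be definable, and let $\varphi:P\to\mathbb R^m$ be continuous and definable. Then $\mathbb R^m$ has a finite partition into definable sets $T$ over which $\varphi$ is *trivial* on $(P,F)$. This means that there is a definable homeomorphism of pairs
$$(\varphi^{-1}(T),\,F\cap\varphi^{-1}(T))\cong(A\times T,\,A'\times T)$$
that turns $\varphi$ into the projection. Empty fibres are allowed.

**Uniqueness of triangulations** (Shiota [11, Chapter III]; stated in this form in [12, Theorem 2.1]). Definably homeomorphic pairs of compact polyhedra are PL homeomorphic.

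This last theorem lets us use PL terminology for compact definable sets without specifying a triangulation. In particular, the link of a point is determined up to PL homeomorphism by any definable neighbourhood of it, and definable homeomorphisms preserve links. The proofs in [1, 2] rely on this tacitly, since they compare links and balls obtained from different triangulations (see [2, Lemmas 18 and 19]).

From now on, balls and spheres are PL. A point is a $0$-ball equal to its own interior, and the empty set is the $(-1)$-sphere. PL homeomorphisms of compact polyhedra are definable. Hence $F$ is a regular $n$-cell exactly when $\overline F$ is an $n$-ball with interior $F$.

Recall from [10] that a polyhedron is a PL $n$-manifold if and only if the link of each point is an $(n-1)$-sphere or an $(n-1)$-ball. The second case characterizes boundary points. An *elementary collapse* passes from $Y\cup C$ to $Y$, where $C$ is an $m$-ball and $C\cap Y$ is an $(m-1)$-ball in $\partial C$. A sequence of these is a *collapse*, written $\searrow$. We need two textbook facts.

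**Gluing** [10, Corollaries 3.13 and 3.16]. Suppose two $n$-balls intersect in an $(n-1)$-ball lying in both boundaries. Then their union is an $n$-ball, whose interior is the union of the interiors of the three balls.

**Whitehead's theorem** [10, Corollary 3.28]. A compact PL manifold that collapses to a point is a ball.

## 3. Monotone maps and sliceable sets

A bounded open definable set $X\subset\mathbb R^n$ is *semi-monotone* if its intersection with every coordinate cone is connected or empty. A coordinate cone is defined by conditions $x_j<c_j$, $x_j=c_j$ or $x_j>c_j$ on some of the coordinates. In particular, flats are coordinate cones.

Let $X$ be nonempty and semi-monotone. Let $f=(f_1,\dots,f_k):X\to\mathbb R^k$ be bounded, continuous and definable, with graph $F=\{(x,y):y=f(x)\}$. Say that $f_i$ *depends on* $x_j$ if it takes different values at some two points that differ only in $x_j$.

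Monotone maps are defined by induction on $n$ [2, Definition 8]. For $n=1$, the map $f$ is *monotone* if each $f_i$ is constant or strictly monotone. For $n>1$, it is *monotone* if the following hold whenever $f_i$ depends on $x_j$.

- **(M1)** Each nonempty set $F\cap\{y_i=b\}$, with the constant coordinate $y_i$ deleted, is the graph of a monotone map on a semi-monotone set in the variables $x_l$, $l\ne j$.
- **(M2)** The collection of sets of $n-1$ coordinates onto which this graph projects injectively does not depend on $b$.

We never use (M2).

**Lemma 1.** *The graph $F$ of a monotone map is sliceable.*

*Proof.* If $f_i$ depends on $x_j$, then it is injective on every segment in $X$ parallel to the $x_j$-axis. This holds by definition for $n=1$ and by (M1) for $n>1$. So $f_i$ is strictly monotone on all these segments.

We use induction on $n$. Let $S$ be a flat meeting $F$. Discard those of its equations $y_i=b$ for which $f_i$ is constant; this does not change $F\cap S$.

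Suppose an equation $y_i=b$ remains. Since $X$ is open and connected, $f_i$ depends on some variable. Then $F\cap\{y_i=b\}$ is a point if $n=1$, and is sliceable by (M1) and induction if $n>1$. Its intersection with $S$ is $F\cap S$, which therefore has the required properties.

Otherwise $F\cap S$ is the graph of $f$ over a connected open subset $X\cap S'$ of a flat $S'\subset\mathbb R^n$. So it is a connected manifold. Regard a coordinate as a function on $X\cap S'$. If it depends on none of the free variables of $S'$, it is constant. If it depends on one of them, it is strictly monotone in that variable, and hence open. ∎

**Lemma 2.** *Let $F$ be sliceable of dimension $n$.*

1. *If a coordinate $h$ is nonconstant on $F$, then $h(F)$ is an open interval, and $F\cap\{h=c\}$ is sliceable of dimension $n-1$ for every $c\in h(F)$.*
2. *Every nonempty intersection of $F$ with an open box (a product of open intervals) is sliceable of dimension $n$.*

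*Proof.* (1) The set $h(F)$ is open and connected, and $F\cap\{h=c\}$ is sliceable by definition. Since $h$ is open, this level set has empty interior in $F$, so its dimension is less than $n$. It also disconnects the connected $n$-manifold $F$, so its dimension is at least $n-1$ [8, Chapter IV].

(2) It suffices to impose one condition $h\in J$, where $h$ is a coordinate and $J$ is an open interval. Let $G=F\cap S$ for a flat $S$. The set $G\cap h^{-1}(J)$ is open in $G$, so only its connectedness needs proof. This is clear if $h$ is constant on $G$. Otherwise $h$ is an open map from $G\cap h^{-1}(J)$ onto the interval $h(G)\cap J$, with connected fibres. A partition of the source into two nonempty open sets would map to such a partition of the interval, which is impossible. ∎

## 4. Recognizing a ball

**Lemma 3.** *Let $M$ be a compact definable PL manifold, let $d>0$, and let $u:M\to[0,d]$ be continuous and definable. Suppose that*

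1. *$u^{-1}(0)\subset\partial M$;*
2. *$u$ is trivial over $(0,d)$;*
3. *$u^{-1}(d)$ is a ball, of any dimension.*

*Then $M$ is a ball.*

*Proof.* Take a triangulation $K$ of $M$ in which $u$ is affine on simplices. Choose $0<s<t<d$ such that no vertex has its value in $(0,s]\cup[t,d)$. We show that
$$M\ \searrow\ \{u\ge s\}\ \cong\ \{u\ge t\}\ \searrow\ u^{-1}(d).$$
A ball collapses to a point, so Whitehead's theorem then applies.

*The first collapse.* Let $Z$ be the subcomplex $u^{-1}(0)$. Form a derived subdivision of $K$ by choosing a point $\hat\sigma$ in the interior of each simplex $\sigma$, with $u(\hat\sigma)=s$ whenever $\sigma$ meets the level $s$. Then $\{u\ge s\}$ is the subcomplex spanned by the vertices $\hat\sigma$ with $\sigma\not\subset Z$.

Delete the vertices $\hat\sigma$ with $\sigma\subset Z$, together with their open stars, in order of increasing $\dim\sigma$. When we reach $\hat\sigma$, its remaining neighbours are exactly the $\hat\tau$ with $\tau\supsetneq\sigma$. Its link is therefore isomorphic to the derived subdivision of the link of $\sigma$ in $K$. This is a ball, because $\sigma\subset\partial M$. Each deletion thus collapses a cone over a ball onto its base.

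*The homeomorphism.* Take a PL homeomorphism $[s,d]\to[t,d]$ that is the identity near $d$. Lift it using the trivialization, and extend it by the identity on $u^{-1}(d)$. The two sets are then definably homeomorphic, hence PL homeomorphic.

*The second collapse.* For each simplex $\sigma$ of $K$ that meets the level $t$, in order of decreasing dimension, collapse the convex polytope $\sigma\cap\{u\ge t\}$ from its free facet $\sigma\cap\{u=t\}$. What remains is $u^{-1}(d)$. ∎

## 5. Proof of Theorem B

We use induction on $n$. A sliceable set of dimension $0$ is a point. Let $F$ be sliceable of dimension $n\ge1$, and put $P=\overline F$. Choose a coordinate $h$ that is nonconstant on $F$, and write $h(F)=(a,b)$.

### Step 1. We may assume that $h$ is trivial on $(P,F)$ over $(a,b)$

For $c\in(a,b)$, let $F_-$, $F_0$, $F_+$ be the parts of $F$ where $h<c$, $h=c$, $h>c$. We claim that
$$\overline{F_-}\cap\overline{F_+}=\overline{F_0}.$$
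The inclusion $\supset$ holds because $h$ is open on $F$. Conversely, let $B$ be any open box around a point of $\overline{F_-}\cap\overline{F_+}$. The set $F\cap B$ is connected by Lemma 2 and meets both $F_-$ and $F_+$, so it meets $F_0$. This proves the claim.

By induction, $F_0$ is a regular $(n-1)$-cell, and its closure is disjoint from $F_\pm$. By the gluing theorem, $F$ is therefore a regular $n$-cell if $F_-$ and $F_+$ are.

Hardt's theorem gives $a=c_0<\dots<c_m=b$ such that $h$ is trivial on $(P,F)$ over each $(c_i,c_{i+1})$. By repeated gluing, it suffices to treat the sliceable sets $F\cap\{c_i<h<c_{i+1}\}$. The closure of such a set agrees with $P$ over $(c_i,c_{i+1})$, so it has the required triviality.

### Step 2. $P$ is a manifold outside a finite set

Call $q\in P$ *good* if either $q\in F$ and its link in $P$ is an $(n-1)$-sphere, or $q\notin F$ and its link is an $(n-1)$-ball. Otherwise call $q$ *bad*.

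Let $z$ be any coordinate that is nonconstant on $F$. Suppose $z$ is trivial on $(P,F)$ over an open interval $J\subset z(F)$. Since $F\cap z^{-1}(J)$ is dense in $P\cap z^{-1}(J)$, triviality gives
$$P\cap\{z=c\}=\overline{F\cap\{z=c\}}\qquad(c\in J).\tag{1}$$
By induction, this set is an $(n-1)$-ball with interior $F\cap\{z=c\}$. Over $J$, the pair $(P,F)$ is thus the product of $J$ with a ball and its interior. So all points over $J$ are good.

By Hardt's theorem, it follows that each coordinate takes only finitely many values on the bad points. Hence there are only finitely many bad points. Taking $z=h$ and $J=(a,b)$ shows that they all lie in $\{h=a\}\cup\{h=b\}$.

### Step 3. There are no bad points

Let $p\in P$ satisfy $h(p)=a$; the case $h(p)=b$ is symmetric. Translate so that $p=0$ and $a=0$. Since $p\notin F$, we must show that its link is an $(n-1)$-ball. We represent this link on the boundary of a box that is very thin in the direction $h$.

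*Choice of the link.* Put $\rho(x)=\max_j|x_j|$, and apply Hardt's theorem to $(\rho,h):P\to\mathbb R^2$. Refine the partition to a cell decomposition compatible with the open positive quadrant, and consider the cell just above the horizontal axis and just to the right of $0$. This shows that $(\rho,h)$ is trivial over a region
$$W=\{(r,t):0<r<r_0,\ 0<t<2\delta(r)\},$$
where $\delta$ is continuous and definable and $0<\delta(r)\le r$. By the monotonicity theorem, after decreasing $r_0$ we may extend $\delta$ to a definable increasing homeomorphism of $[0,\infty)$.

The function $g=\max(\rho,\delta^{-1}\circ h)$ on $P$ vanishes only at $p$. Triangulate $P$ so that $g$ is affine on simplices. For small $\varepsilon\in(0,r_0)$, put
$$L=\{g=\varepsilon\},\qquad d=\delta(\varepsilon)<b.$$
Take $\varepsilon$ below all positive values of $g$ at vertices. Then $\{g\le\varepsilon\}$ is a cone from $p$ over $L$, so $L$ is a link of $p$. Radial projection identifies a neighbourhood of $L$ in $P$ with the product of $L$ and an open interval.

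For small $\varepsilon$, the set $L$ contains no bad points, by Step 2. It also meets $F$, because $g(F)$ is an interval of positive numbers with infimum $0$.

We now check the hypotheses of Lemma 3 for $h:L\to[0,d]$.

*$L$ is a manifold, and the bottom level lies in its boundary.* Let $q\in L$, and let $A$ be its link in $L$. By the product structure, its link in $P$ is the suspension of $A$. As $q$ is good, this suspension is a sphere or a ball. Then $A$, being the link of a suspension point, is also a sphere or a ball, necessarily of the same kind. So $L$ is a PL $(n-1)$-manifold with boundary $L\setminus F$. This boundary contains $L\cap\{h=0\}$.

*The intermediate levels form a product.* For $0<t<d$ we have
$$L\cap\{h=t\}=P\cap\{\rho=\varepsilon,\ h=t\}.$$
Since $\{\varepsilon\}\times(0,d]\subset W$, the function $h|_L$ is trivial over $(0,d)$.

*The top level is a ball.* This level is
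$$D=P\cap\{\rho\le\varepsilon,\ h=d\}.$$
Because $L$ meets $F$, it has a point with $0<h\le d$. By triviality over $W$, it then has a point with $h=d$. So $D\ne\emptyset$.

The set $W$ is open and contains $(\varepsilon,d)$. Triviality therefore also shows that every point of $D$ is a limit of points of $P\cap\{\rho<\varepsilon,\ h=d\}$. Together with (1), this gives
$$D=\overline{F\cap\{\rho<\varepsilon,\ h=d\}}.$$
By Lemma 2, the set under the bar is sliceable of dimension $n-1$. So $D$ is a ball by induction.

Lemma 3 now shows that $L$ is an $(n-1)$-ball. Hence $p$ is good.

### Step 4. $P$ is a ball with interior $F$

All points are good, so $P$ is a PL $n$-manifold with interior $F$. Apply Lemma 3 to
$$u=\min(h-a,\ b-h):P\to[0,(b-a)/2].$$
The zero level misses $F$, so it lies in $\partial P$. Over $(0,(b-a)/2)$, the map $u$ is a disjoint union of two trivial maps, by Step 1. The top level is $P\cap\{h=(a+b)/2\}$, which is a ball by (1) and induction.

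Thus $P$ is an $n$-ball with interior $F$. This proves Theorem B and, by Lemma 1, Theorem A. ∎

## 6. Two examples

**Theorem B is strictly more general.** Consider the graph of $y=x_1x_2$ over $(0,1)\times(-1,1)$. All three coordinates are open on it. Its nonempty intersections with proper flats are points, open segments, and open arcs of hyperbolas. On each of these, every coordinate is constant or strictly monotone. So the graph is sliceable. The map is not monotone, because it depends on $x_1$ but is constant along $x_2=0$.

**Toric cubes.** Let $C$ be the image of $(0,1)^m$ under a monomial map with nonnegative integer exponents [6]. It is bounded and semialgebraic. The coordinatewise logarithm maps $C$ homeomorphically onto a linear image of an open orthant, which is a relatively open convex set. Its nonempty intersections with flats are again relatively open and convex, and on such sets every coordinate is constant or open. So $C$ is sliceable, and Theorem B recovers the result of [2, §6] that $C$ is a semialgebraic regular cell.
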